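# Universality, obstructions and a strict hierarchy for products in Legendrian contact cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a graded algebra is a retract of the linearized contact cohomology ring of a Legendrian knot if and only if it is finite-dimensional and nilpotent. We prove an inequality showing that nilpotency and Sabloff duality do not characterize these rings. For every $n$ we construct arbitrarily many Legendrian knots of one smooth type that share their $A_{n-1}$-structure with each other and with their mirrors, yet are all distinguished by $n$-fold Massey products. We also answer both open questions of Civan, Etnyre, Koprowski, Sabloff and Walker.

## 1. Introduction

We work over $\mathbb F=\mathbb Z/2$. Knots are Legendrian in standard $\mathbb R^3$ with rotation number $0$, and augmentations are $\mathbb Z$-graded. We write $\mathcal C_\varepsilon(K)$ for the linearized cochain $A_\infty$-algebra and $LCH^*_\varepsilon(K)$ for its cohomology. As in [CEKSW], these algebras are non-unital and every operation $m_k$, including the product, has degree $+1$.

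### Previous results

Civan, Etnyre, Koprowski, Sabloff and Walker [CEKSW] introduced these products. Their main theorem gives, for each $n\ge2$, infinitely many knots distinguished from their Legendrian mirrors by $n$-fold Massey products but not by Massey products of lower order. (For $n=2$ this means the cup product.) They left two questions open.

1. Are Chekanov's higher-order linearized homologies [Che] stronger invariants than the first-order one?
2. Does the Massey product structure determine the third-order linearized homology?

They also restated Sabloff duality [Sab]: for a suitable functional on $LCH^1_\varepsilon$, the cup product gives a symmetric nondegenerate pairing on a complement of one degree-$1$ class.

The additive realization problem is well understood [MS, BST], and has bilinearized and integral versions [BG, LN, BCo]. The products have been extended to $A_\infty$-categories [BC, NRSSZ], and duality has been lifted to the $A_\infty$ level [Chn, MaS]. To my knowledge there has been no general realization theorem for the rings, no example of a non-realizable nilpotent ring with duality, and no answer to either question.

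### New results

Call an $A_\infty$-algebra *nilpotent* if it has a finite homogeneous basis $e_1,\dots,e_m$ such that each $m_k(e_{i_1},\dots,e_{i_k})$ lies in the span of the $e_j$ with $j>\max(i_1,\dots,i_k)$. Every $\mathcal C_\varepsilon(K)$ is nilpotent, by the action filtration. So is every finite-dimensional nilpotent graded algebra, using a basis adapted to its powers.

**Theorem A (universality).** *For every nilpotent $A_\infty$-algebra $R$ there are a knot $K$, an augmentation $\varepsilon$, an $A_\infty$-morphism $f:R\to\mathcal C_\varepsilon(K)$, and a graded algebra map $p:LCH^*_\varepsilon(K)\to H^*(R)$ with $p\circ H^*(f)=\mathrm{id}$. Hence a graded algebra is a retract of some $LCH^*_\varepsilon(K)$ if and only if it is finite-dimensional and nilpotent.*

Let $R_N=V\oplus\Lambda^2V$, where $V$ has dimension $N$ and degree $2$. The only nonzero operation is the wedge product $V\otimes V\to\Lambda^2V$.

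**Theorem B (obstructions).**

(a) *Let $H=LCH^*_\varepsilon(K)$, and let $V\subset H^d$ be a subspace with $v\cup v=0$ for all $v\in V$. If $H^{kd+1}=0$ for all $k\ge3$, then*
$$\dim V+\dim\operatorname{span}(V\cup V)\le 1+\sum_{j\le1}\dim H^{jd},$$
*where $V\cup V$ is the set of cup products of elements of $V$.*

(b) *There is a $21$-dimensional nilpotent graded algebra satisfying Sabloff duality that is not any $LCH^*_\varepsilon(K)$, although its underlying graded vector space is.*

(c) *$R_3$ is not an $A_\infty$-retract of any $\mathcal C_\varepsilon(K)$. So $p$ in Theorem A cannot in general be induced by an $A_\infty$-morphism.*

The next theorem contains the main theorem of [CEKSW] and answers Question 1 at every order.

**Theorem C (strict hierarchy).** *For all $n\ge2$ and $N\ge1$ there are knots $K_1,\dots,K_N$, with mirrors $\overline K_1,\dots,\overline K_N$, such that:*

1. *all $2N$ knots are smoothly isotopic and have the same classical invariants;*
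2. *the $A_{n-1}$-algebras $LCH^*_\varepsilon$, for all augmentations of all $2N$ knots, are isomorphic;*
3. *$n$-fold Massey products distinguish the $2N$ knots pairwise;*
4. *the order-$k$ linearized homologies of $K_1,\dots,K_N$ agree for $k<n$ and are pairwise different for $k=n$.*

Question 2 has a negative answer. As in [CEKSW], "Massey product" without an order means the triple product, taken on homogeneous classes.

**Theorem D.** *There are two smoothly isotopic knots with the same classical invariants such that, for all augmentations, the cohomology rings are isomorphic and all triple Massey products are trivial, but the third-order linearized homologies differ.*

An exact classification of the rings $LCH^*_\varepsilon(K)$ remains open.

## 2. Tools

### 2.1 Formal DGAs

A *formal DGA* is a degreewise completed free algebra $\mathbb F\langle\!\langle x_1,\dots,x_m\rangle\!\rangle$ with a continuous differential that has no constant terms. Let $\mathfrak m$ be its augmentation ideal, and write $O(k)$ for elements of $\mathfrak m^k$.

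Dualizing the length-$k$ part of $\partial$ gives $m_k$. In this way formal DGAs correspond contravariantly to finite-dimensional $A_\infty$-algebras. If $A$ is a Chekanov–Eliashberg DGA with augmentation $\varepsilon$, then $\hat A_\varepsilon$ denotes its completion in the variables $x+\varepsilon(x)$.

An *equivalence* is a morphism inducing an isomorphism on linearized cohomology. Equivalences can be inverted on cohomology, and every formal DGA is equivalent to a minimal one, meaning one with $m_1=0$ [Kad]. Equivalences preserve Massey products. By the length filtration they also preserve the homology of $\mathfrak m/\mathfrak m^{n+1}$, which is the order-$n$ linearized homology.

If $r$ is a generator and $\partial r$ has nonzero linear part, then $\partial r$ can be taken as another generator. The quotient map by $(r,\partial r)$ is then an equivalence. We call this *cancelling* $r$.

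### 2.2 The DGA of a front

Let $L$ be a link with a $\mathbb Z$-valued Maslov potential $\mu$, oriented by the parity of $\mu$. Mark one right cusp on each component. The DGA $A(L)$ is generated by the crossings, the right cusps, and one noncommuting invertible degree-$0$ cycle $t_i$ for each component. It is invariant under Legendrian isotopy and under moving the marks, up to stable tame isomorphism fixing the $t_i$ [Che; NR, §2; NRSSZ, §2]. For a knot, $\mathcal C_\varepsilon(K)$ is defined with $t=1$.

We compute the disk count of [Ng] one vertical slice at a time, as in [FR; Siv; Su, §3]. Each generic slice carries a matrix $D$ indexed by its strands. The entry $D_{ij}$ counts partial disks to the left of the slice bounded by strands $i$ and $j$. The matrix is strictly upper triangular in the top-to-bottom order, and
$$|D_{ij}|=\mu_i-\mu_j-1,\qquad \partial D=D^2.$$

Strands keep their names through crossings. Let $E_{uv}$ be the matrix units, and put $G*D=(GD+\partial G)G^{-1}$, which is a group action. Reading from left to right, with $u$ immediately above $v$, the rules are as follows.

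* **Left cusp.** $D_{uv}=1$, and the other new entries are $0$.
* **Crossing $c$, written $u\times v$.** We have $|c|=\mu_u-\mu_v$ and $\partial c=D_{uv}$, and $D$ becomes $(1+cE_{uv})*D$. That is, add $c\cdot(\text{row }v)$ to row $u$, add $(\text{column }u)\cdot c$ to column $v$, and erase $D_{uv}$.
* **Right cusp $r$.** We have $|r|=1$ and $\partial r=T+D_{uv}$, where $T=t_i^{(-1)^{\mu_u}}$ if the cusp is marked and $T=1$ otherwise. For $h$ above and $j$ below the cusp, add $(D_{hv}+D_{hu}r)T^{-1}(D_{uj}+rD_{vj})$ to $D_{hj}$.

Regard a crossing $u\times v$ as an arrow from the component of $u$ to the component of $v$. By induction, every word in $D_{ij}$ is a path from the component of $i$ to that of $j$. The same holds for the components of the tangle to the left of a slice.

If $G$ is upper unitriangular, $M$ is strictly upper triangular, and $u,v$ are adjacent, then
$$(G*M)_{uv}=M_{uv}+\partial G_{uv}.\tag{1}$$

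### 2.3 From links to knots

Fix a link $L$ with a reference potential. Call a potential *separated* if it is obtained by adding constants $k_i$ on the components, with all $|k_i-k_j|$ ($i\ne j$) sufficiently large in terms of these data. The following is a version of the connected sum constructions in [CEKSW, BG] that keeps track of all products.

**Lemma 1.** *Let $L$ be a link with potential and $n$ components. There is a knot $K$ such that, for each augmentation $\varepsilon$ of $A(L)$, some augmentation of $K$ has formal DGA equivalent to*
$$\hat A_\varepsilon(L)\langle\!\langle\kappa\rangle\!\rangle,\qquad |\kappa|=1,\qquad \partial\kappa=1+\prod_i t_i,\tag{2}$$
*with the product taken in some order. If the potential is separated, every augmentation of $K$ has formal DGA of this form. For finitely many potentials that agree mod $2$, the knots can be chosen smoothly isotopic and with equal $tb$.*

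*Proof.* By an isotopy, pull one right cusp of each component to the right of everything else. Just before such a cusp, with strands $(u,v)$, a Reidemeister I move can be made in two ways:

* add a left cusp $(u',v')$ below, cross $v\times u'$, and close $(u,u')$;
* add a left cusp $(u',v')$ above, cross $v'\times u$, and close $(v',v)$.

These change the potential of the remaining pair of strands by $-1$ and $+1$ respectively. As smooth two-string tangles, both are the same single crossing.

Use these moves so that the final pairs $(u_i,\ell_i)$, numbered from the top, have $\mu(u_i)=-i$. Mark their cusps. Define $K$ by inserting crossings $z_i=\ell_i\times u_{i+1}$, for $1\le i<n$, just before these cusps. This joins all the components, and the potential descends to $K$. For potentials that agree mod $2$ we can use the same total number of moves on each component, which proves the last assertion.

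Let $A_0$ be generated by everything to the left of the $z_i$. Let $D$ be the matrix there, and put $w_i=D_{u_i\ell_i}$. Augmentations of $A(L)$ are the augmentations of $A_0$ with all $\varepsilon(w_i)=1$. Fix one. Cancelling the marked cusps reduces $\hat A_\varepsilon(L)$ to $\hat A_0$, with $t_i^{(-1)^i}=w_i$.

The $w_i$ are invertible in $\hat A_0$. Acting by $1+\sum_j w_1^{-1}D_{u_1j}E_{\ell_1j}$, summed over $j$ below $\ell_1$, clears row $u_1$ except for $w_1$. The equation $\partial D=D^2$ then forces row $\ell_1$ to vanish. Continuing downwards gives $D=G*M$, with $G$ unitriangular and $M=\sum w_iE_{u_i\ell_i}$.

By (1), $z_i'=z_i+G_{\ell_iu_{i+1}}$ is a cycle. Put $Z=1+\sum z_iE_{\ell_iu_{i+1}}$, and define $Z'$ likewise from the $z_i'$. The matrix $G'=ZGZ'$ has zero $(\ell_i,u_{i+1})$ entries, so it is unitriangular in the new order of the strands. Also $Z*D=G'*(Z'*M)$. By (1), after adding entries of $G'$ to the last $n$ cusps $r_i$ of $K$, we have
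$$\partial r_i=1+z'_{i-1}w_iz'_i,\qquad z'_0=z'_n=1.$$

So $\varepsilon$ extends uniquely to $K$, with $\varepsilon(z_i')=1$. Cancel $r_1,\dots,r_{n-1}$. Inductively, $z'_{i-1}w_i$ becomes a product of $t_1^{(-1)^i},\dots,t_i^{(-1)^i}$ in some order. Taking $\kappa$ to be $r_n$, multiplied by a unit if $n$ is odd, gives (2).

Finally, suppose the potential is separated. Then no crossing in $A_0$ between different components has degree $0$. Every augmentation of $K$ therefore has $\varepsilon(D)=\sum\varepsilon(w_i)E_{u_i\ell_i}$. The last cusps give $\varepsilon(z_{i-1}w_iz_i)=1$, so $\varepsilon(w_i)=1$ and the preceding analysis applies. ∎

## 3. Proof of Theorem A

We use the classical fact that a unital algebra is the centralizer of its own left multiplications. We impose the commutation using parallel copies of unknots, in the spirit of the satellites in [NR].

### 3.1 Twisted complexes

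A *twisted complex* over a formal DGA is a strictly upper triangular matrix $X$ with $\partial X=X^2$. A *closed morphism* $X\to X'$ is a matrix $g$ with $\partial g=Xg+gX'$. Let $\varepsilon$ denote the constant term. Then $\varepsilon(X)$ is a differential on row vectors, and we call its homology $H(X)$.

**Lemma 2.** *The rule $\alpha\mapsto\alpha(X)$ makes $H(X)$ a right module over the linearized cohomology ring. For a closed morphism $g$, the matrix $\varepsilon(g)$ induces a module map.*

*Proof.* A cochain $\alpha$ is a functional on linear parts, so $\alpha(xy)=\alpha(x)\varepsilon(y)+\varepsilon(x)\alpha(y)$. Applying it to $\partial X=X^2$ gives $(m_1\alpha)(X)=[\varepsilon(X),\alpha(X)]$. So cocycles act by chain maps, and coboundaries act by null-homotopic maps.

For cocycles $\alpha,\beta$, apply the functional $\alpha\otimes\beta$ on quadratic parts to the same equation. This gives
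$$m_2(\alpha,\beta)(X)=\alpha(X)\beta(X)+[\varepsilon(X),(\alpha\otimes\beta)(X)].$$

Applying $\varepsilon$ to $\partial g=Xg+gX'$ shows that $\varepsilon(g)$ is a chain map. Applying a cocycle $\alpha$ shows that $\alpha(g)$ is a homotopy between $\alpha(X)\varepsilon(g)$ and $\varepsilon(g)\alpha(X')$. ∎

Let $B=\mathbb F\langle\!\langle x_1,\dots,x_m\rangle\!\rangle$ be dual to $R$, in a basis exhibiting nilpotency. Define a matrix $X$ with indices $0,\dots,m$ and zero column $0$ by
$$\partial x_j=\sum_{i\ge1}x_iX_{ij},\qquad X_{0j}=x_j.$$
It is strictly upper triangular by nilpotency. Comparing first letters in $\partial^2x_j=0$ gives $\partial X=X^2$. With $\nu_0=1$ and $\nu_i=-|x_i|$, we have $|X_{ij}|=\nu_i-\nu_j-1$. Moreover $H(X)=\mathbb F e_0\oplus H^*(R)$, which we regard as $H^*(R)$ with a unit $e_0$ adjoined.

For a homogeneous cocycle $a=\sum a_he_h$ of $R$, the row vector $aX$ has no constant term. Define $g^a$ by
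$$(aX)_j=\sum_{i\ge1}x_i\,g^a_{ij},\qquad g^a_{0j}=a_j\quad(a_0=0).$$
Comparing first letters in $\partial(aX)=(aX)X$ gives $\partial g^a=Xg^a+g^aX$ in the rows $i\ge1$. In row $0$ this equation reads $0=aX+aX$. So $g^a$ is closed. Its entries have degree $\nu_i-\nu_j-(|a|+1)$, and $\varepsilon(g^a)$ induces left multiplication by $[a]$.

### 3.2 Two pieces of front

*Cables.* Start with stacked left cusps $(u_0,\ell_0),\dots,(u_m,\ell_m)$. Move all the $\ell_i$ below all the $u_j$, using one crossing $Y_{ij}=\ell_i\times u_j$ for each $i<j$. In the blocks $(u,\ell)$ the matrix becomes
$$\begin{pmatrix}1&0\\Y&1\end{pmatrix}*\begin{pmatrix}0&1\\0&0\end{pmatrix}=\begin{pmatrix}Y&1\\\partial Y+Y^2&Y\end{pmatrix}.$$
This is upper triangular, so $Y$ is a twisted complex. We call these two blocks of strands a *cable*.

*Twists.* Let $S$ be a block immediately above a block $S'$. Crossing them creates a matrix $C$ of generators. It acts on $D$ by $1+C$, with $C$ in the $(S,S')$ block, and
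$$\partial C=D_{SS'}+D_{SS}C+CD_{S'S'}.$$
All diagonal blocks are unchanged, and afterwards $D_{S'S}=0$. A *twist* consists of four successive block crossings $C_1,\dots,C_4$ of the same two blocks. Thus $C_2,C_3,C_4$ are closed morphisms between $D_{SS}$ and $D_{S'S'}$. To twist two adjacent cables, twist their facing blocks.

### 3.3 The link

Choose cocycles $a$ representing a homogeneous basis of $H^*(R)$. Put $k(a)=1+\big||a|+1\big|$, and choose $N\ge1$ with $N\ge k(a)$ for all $a$. We use cables $\mathcal E_0,\dots,\mathcal E_N$, with twisted complexes $Y^{(k)}$ and potentials $\mu(u_i)=\nu_i-k$ on $\mathcal E_k$.

Create $\mathcal E_0$. Then, for $k=N,N-1,\dots,1$:

1. Create $\mathcal E_k$ immediately below $\mathcal E_0$.
2. If $k<N$, twist $\mathcal E_k$ with $\mathcal E_{k+1}$, and label the twist by the identity matrix.
3. For each $a$ with $k(a)=k$, twist $\mathcal E_0$ with $\mathcal E_k$, and label the twist by $g^a$.

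Next twist $\mathcal E_0$ with $\mathcal E_1$, labelled by the identity. Finally return the strands of each cable to their original order by crossings $u_j\times\ell_i$ ($i<j$), and close all right cusps from the top down. Call the resulting link $L$.

Define $\varphi:A(L)\to B$ as follows. Send every $Y^{(k)}$ to $X$ and every $t_i$ to $1$. On a twist labelled $g$, send $(C_1,\dots,C_4)$ to $(g,0,g,0)$ or $(0,g,0,g)$, whichever respects degrees. One of them does: between $\mathcal E_h$ and $\mathcal E_k$ with $h<k$, the entries have degree $\nu_i-\nu_j\pm(k-h-1)$, with alternating signs. Send the final crossings and the right cusps to $0$.

We check from left to right that $\varphi$ is a chain map, and that between twists $\varphi(D)$ is a direct sum of copies of $\left(\begin{smallmatrix}X&1\\0&X\end{smallmatrix}\right)$. At the start of a twist $\varphi(D_{SS'})=0$. So the chain map condition says that each $\varphi(C_i)$ is closed, which holds. The total action of the twist is by $(1+g)^2=1$, since $g$ sits in an off-diagonal block. At the end, $\varphi(D_{u_j\ell_i})=0$ for $i<j$ and $\varphi(D_{u_i\ell_i})=1$. These are the conditions for the final crossings and cusps.

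Let $\varepsilon$ be the constant term of $\varphi$, and let $\mathcal A$ be the formal DGA (2). By Lemma 1 it suffices to prove the theorem for $\mathcal A$. Since $\varphi(t_i)=1$, the map $\varphi$ extends to $\mathcal A$ by $\kappa\mapsto0$. Let $f$ be the dual $A_\infty$-morphism.

By Lemma 2, each $Y^{(k)}$ makes $\mathbb Fe_0\oplus H^*(R)$ a right module over the linearized cohomology of $\mathcal A$. Apply the second part of Lemma 2 to $C_2$ or $C_3$ in each twist. The identity twists show that all these module structures coincide. The other twists show that the action commutes with left multiplication by $H^*(R)$.

Put $p(\alpha)=e_0\cdot\alpha$. This lies in $H^*(R)$, because column $0$ of $Y^{(0)}$ vanishes, and it has the degree of $\alpha$. For $b\in H^*(R)$ we get $b\cdot\alpha=b\,p(\alpha)$. Hence
$$p(\alpha\cup\beta)=p(\alpha)\cdot\beta=p(\alpha)p(\beta).$$
Finally, $\varphi(Y^{(0)}_{0j})=x_j$ gives $p\circ H^*(f)=\mathrm{id}$.

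The "only if" statement holds because $LCH^*_\varepsilon(K)$ is finite-dimensional and nilpotent. ∎

## 4. Proof of Theorem B

Let $Q\supset\mathbb F$ be a field. Let $\theta:A(K)\to Q$ be a unital homomorphism with $\theta\partial=0$ and $t=1$, not necessarily graded. Linearizing at $\theta$ gives an $A_\infty$-algebra over $Q$ whose cochains are the $\theta$-derivations $A(K)\to Q$. For any derivation $\delta$ of $Q$, the composite $\delta\theta$ is a cocycle.

**Lemma 3.** *Let $K$ be in plat position. The products $[\delta\theta]\cup[\delta'\theta]$, over all derivations $\delta,\delta'$ of $Q$, span a space of dimension at most $1$.*

*Proof.* Let $A_0$ be the sub-DGA generated by the crossings.

**Step 1.** We factor $\theta|_{A_0}$ as $A_0\xrightarrow{\psi}P\xrightarrow{\pi}Q$, where $P$ is the group algebra of a free group and $\psi\partial=0$. This is a noncommutative version of the ruling decomposition of [HR].

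Call a strictly upper triangular $\mathbb F$-matrix a *matching* if each index occurs, as a row or a column, in at most one nonzero entry. Every square-zero strictly upper triangular $\mathbb F$-matrix is conjugate to a matching by an upper triangular matrix [Bar].

We construct $P,\psi,\pi$ from left to right, maintaining $\psi(D)=GMG^{-1}$. Here $M$ is a matching, and $G$ is upper triangular over $P$ with invertible diagonal. This holds after the left cusps.

At a crossing $c=u\times v$ we have $\psi(D_{uv})=G_{uu}M_{uv}G_{vv}^{-1}$. Since $\theta(\partial c)=0$, it follows that $M_{uv}=0$, and so $\psi(\partial c)=0$. Put
$$\lambda=\pi(G_{uu})^{-1}\big(\pi(G_{uv})+\theta(c)\pi(G_{vv})\big).$$
If $\lambda=0$, set $z=0$. Otherwise adjoin a new free group generator $z$ with $\pi(z)=\lambda$. Define $\psi(c)=(G_{uu}z+G_{uv})G_{vv}^{-1}$, so that $\pi\psi(c)=\theta(c)$.

Write $E=E_{uv}$. The matrix $G'=(1+\psi(c)E)G(1+zE)$ has zero $(u,v)$ entry, so it is upper triangular in the new order. The new $\psi(D)$ is $G'M'G'^{-1}$, where $M'=(1+zE)M(1+zE)$.

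If $z=0$, then $M'=M$. Otherwise let $\Delta$ be diagonal, with entry $z$ at $u$ and at its partner in $M$, and entry $1$ elsewhere. Then $\Delta$ commutes with $M$, and $v$ is not the partner of $u$. Hence
$$M'=\Delta\,(1+E)M(1+E)\,\Delta^{-1}.$$
The middle matrix is a square-zero $\mathbb F$-matrix, strictly upper triangular in the new order. Conjugating it to a matching completes the induction.

**Step 2.** Map $P$ to $3\times3$ matrices over $Q$ by sending each free generator $z$ to
$$\begin{pmatrix}\pi z&\delta\pi z&0\\0&\pi z&\delta'\pi z\\0&0&\pi z\end{pmatrix}.$$
Composing with $\psi$ gives a homomorphism $\Psi$ on $A_0$ with $\Psi\partial=0$, diagonal $\theta$, and superdiagonal $(\delta\theta,\delta'\theta)$.

Let $\eta$ be the cochain whose value on a crossing $c$ is the corner entry of $\Psi(c)$, and whose value on cusps is $0$. The corner entry of $\Psi(\partial c)=0$ says that $m_2(\delta\theta,\delta'\theta)+m_1\eta$ vanishes on $c$. So the product is represented by a combination of the cocycles $r^\vee$ dual to the right cusps.

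**Step 3.** Removing the right cusps cuts $K$ into arcs. For an arc $J$, define a cochain that vanishes on cusps and has
$$h_J(c)=\big(1_J(u)+1_J(v)\big)\theta(c)\qquad\text{for }c=u\times v.$$
The words of $D_{ij}$ are paths, so $h_J(D_{ij})=(1_J(i)+1_J(j))\theta(D_{ij})$. Now $\theta(D_{uv})$ is $0$ at a crossing and $1$ at a right cusp. Hence $m_1h_J=r^\vee+r'^\vee$, where $r,r'$ are the two ends of $J$. As $K$ is connected, all the $r^\vee$ are cohomologous. ∎

A minimal $A_\infty$-algebra $R$ is an *$A_\infty$-retract* of $\mathcal C_\varepsilon(K)$ if there are morphisms $R\to\mathcal C_\varepsilon(K)\to R$ whose composite has the identity as its linear part. The composite is then invertible, so we may take it to be the identity. The notion is invariant under equivalence, so we may assume that $K$ is in plat position.

Let $S=\mathbb F[[s_1,\dots,s_N]]$, with fraction field $Q$. For $v_1,\dots,v_N\in R$ put $v=\sum s_iv_i$. Let $m_k^v$ be the operations on $R\otimes Q$ obtained by inserting any number of copies of $v$ among the inputs in all possible ways.

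**Lemma 4.** *Suppose that $R$ is such a retract and $\sum_km_k(v,\dots,v)=0$. Then $m_1^v(v_i)=0$, and the elements $m_2^v(v_i,v_j)$ span a space of dimension at most $1$ modulo the image of $m_1^v$.*

*Proof.* Let $B$ be dual to $R$, and let $B\xrightarrow{\sigma}\hat A_\varepsilon(K)\xrightarrow{\varphi}B$ have composite the identity. The equation on $v$ says that $x\mapsto\sum s_iv_i(x)$ defines a continuous homomorphism $\chi:B\to S$ with $\chi\partial=0$. The linearization of $B$ at $\chi$ has operations $m_k^v$. In it, $v_i$ is the cocycle $\delta_i\chi$, where $\delta_i=\partial/\partial s_i$.

Put $\theta=\chi\varphi$, so that $\theta\sigma=\chi$. Linearizing $\varphi$ and $\sigma$ at these points gives $A_\infty$-morphisms over $S$. All the series converge, because the augmentation ideals map into $(s_1,\dots,s_N)$. After tensoring with $Q$ we obtain ring maps on cohomology with $\sigma^*\varphi^*=\mathrm{id}$ and $\varphi^*[v_i]=[\delta_i\theta]$. Now apply Lemma 3. ∎

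*Proof of (a).* Take $R$ to be a minimal model on $H$, and take the $v_i$ to be a basis of $V$. The product on $V$ is alternating, so $m_2(v,v)=0$. For $k\ge3$, the operation $m_k$ maps $V^{\otimes k}$ into $H^{kd+1}=0$. Thus Lemma 4 applies, and $m_2^v(v_i,v_j)=v_i\cup v_j$.

So a subspace of codimension at most $1$ in $\operatorname{span}(V\cup V)\otimes Q$ lies in the image of $m_1^v$ followed by projection to $H^{2d+1}\otimes Q$. This composite vanishes on $V$. For degree reasons it also vanishes on $H^q$ unless $q=jd$ with $j\le1$. Its rank is therefore at most $\sum_{j\le1}\dim H^{jd}-\dim V$.

*Proof of (b).* Adjoin to $R_4$ a unit, of degree $-1$, to obtain $R_4^+$. Let $F=R_4\oplus(R_4^+)^\vee$ be the square-zero extension by the dual bimodule, with dual elements in opposite degrees. It is nilpotent. The coefficient of $1^\vee$ in a product is a symmetric nondegenerate pairing on $R_4\oplus R_4^\vee$, so duality holds.

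The Poincaré polynomial of $F$ is $z+4(z^2+z^{-2})+6(z^5+z^{-5})$, which is realized by a knot [MS]. But (a) with $d=2$ would give $4+6\le1+4+4$, which is false.

*Proof of (c).* In $R_3$ take the $v_i$ to be a basis of $V$. Then $m_2(v,v)=0$, and $m_1^v=0$ by commutativity. The products $v_iv_j$ span a $3$-dimensional space, contradicting Lemma 4. ∎

## 5. Proof of Theorem C

### 5.1 A normal form

Consider pairs of generators $a,a^*$ of opposite degrees. Call a product *admissible* if it contains, in any order, exactly two factors for each pair,
$$(1+aa^*)^{e}\quad\text{and}\quad(1+a^*a)^{e'},\qquad e,e'=\pm1,\quad ee'=-(-1)^{|a|}.$$

**Lemma 5.** *Any two admissible products differ by a change of generators whose linear part is the identity.*

*Proof.* Replacing $a^*$ by $a^*(1+aa^*)^{-1}$ inverts both factors of the pair.

Let $h=1+O(1)$ have degree $0$. Replacing $(a,a^*)$ by $(h^{-1}a,a^*h)$ conjugates $1+aa^*$ by $h$ and fixes $1+a^*a$. Symmetrically, we can conjugate $1+a^*a$ alone. Taking $h$ to be a neighbouring factor interchanges two adjacent factors. ∎

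### 5.2 Two links

In the links below, each component has one right cusp. We complete at the augmentation that vanishes on all crossings, and cancel each right cusp as it occurs. This sets $r=0$ and $T=D_{uv}$.

*The Hopf link.* Take stacked left cusps $(u,\ell),(u',\ell')$, then crossings $a=\ell\times u'$ and $a^*=u'\times\ell$, and close the cusps. Both crossings are cycles, and the cusps give $T=1+aa^*$ and $T'=1+a^*a$. Since $|a|=\mu_u-\mu_{u'}-1$, the product of the two $t$'s is admissible.

*The link $P_n$.* Build the front as follows.

1. Start with a left cusp $(\ell_0,v)$.
2. For $j=1,\dots,n$, add a left cusp $(u_j,\ell_j)$ immediately above $\ell_{j-1}$, followed by $c_j=\ell_j\times\ell_{j-1}$.
3. Add $y=\ell_n\times v$ and $y^*=v\times\ell_n$.
4. For $j=n,\dots,1$, add $c_j^*=\ell_{j-1}\times\ell_j$ and close $(u_j,\ell_j)$, with cusp variable $T_j$.
5. Close $(\ell_0,v)$, with cusp variable $T_0$.

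Put $(a_0,\dots,a_n)=(y^*,c_n,\dots,c_1)$, with $a_0^*=y$. By choice of potential, the degrees $|a_i|$ can be any integers with sum $-1$.

**Lemma 6.** *After a change of generators with identity linear part, the following hold modulo $O(n+1)$:*
$$\partial a_i=0,\qquad\partial a_i^*=a_{i+1}\cdots a_na_0\cdots a_{i-1},\tag{3}$$
*and the product of the $t$'s, in any order, is admissible.*

*Proof.* Put $\pi_j=c_j\cdots c_1$ and $\pi_0=1$. Write $[w]$ for the basis row vector of a strand $w$. After step 2 the order of the strands is $u_1,\ell_0,u_2,\ell_1,\dots,u_n,\ell_{n-1},\ell_n,v$, and
$$\text{row }u_j=c_j[\ell_{j-1}]+[\ell_j],\qquad\text{row }\ell_j=\pi_j[v].$$
We get $\partial c_j=0$, $\partial y=\pi_n$ and $\partial y^*=0$.

By downward induction, just before $c_j^*$ the rows $u_i$ with $i<j$ are unchanged, and
$$\begin{aligned}
\text{row }u_j&=c_j[\ell_{j-1}]+\alpha_j[\ell_j]+\beta_j[v],\\
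\text{row }\ell_i&=\pi_i\big(\gamma_j[\ell_j]+\delta_j[v]\big)\quad(i<j),\\
\text{row }\ell_j&=\omega_j[v].
\end{aligned}$$
The initial values are $(\alpha_n,\beta_n,\gamma_n,\delta_n,\omega_n)=(1+yy^*,\,y,\,y^*,\,1,\,0)$. The crossing and cusp rules give
$$\partial c_j^*=\pi_{j-1}\gamma_j,\qquad T_j=\alpha_j+c_jc_j^*,\qquad\omega_{j-1}=\pi_{j-1}\delta_j+c_j^*\omega_j,$$
and, for $j\ge2$,
$$\begin{aligned}
\alpha_{j-1}&=1+c_j^*T_j^{-1}c_j,&\beta_{j-1}&=c_j^*T_j^{-1}\beta_j,\\
\gamma_{j-1}&=\gamma_jT_j^{-1}c_j,&\delta_{j-1}&=\delta_j+\gamma_jT_j^{-1}\beta_j.
\end{aligned}$$
Finally $T_0=\omega_0$. Since $\gamma_j=y^*c_n\cdots c_{j+1}$ plus longer words, (3) follows.

Put $\hat c_j=\alpha_j^{-1}c_j$. Then
$$T_j=\alpha_j(1+\hat c_jc_j^*)\quad(j\ge1),\qquad\alpha_{j-1}=(1+c_j^*\hat c_j)^{-1}\quad(j\ge2).\tag{4}$$

To find $T_0$, use the identity
$$(T+cc^*)^{-1}=T^{-1}+T^{-1}c(1+c^*T^{-1}c)^{-1}c^*T^{-1}.$$
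It shows that $\delta_j+\gamma_j\alpha_j^{-1}\beta_j$ is independent of $j$. At $j=n$ this quantity is $(1+y^*y)^{-1}$. As $\beta_1$ and $\gamma_1$ are $O(n)$, we get $\delta_1=(1+y^*y)^{-1}+O(2n)$.

The $(u_1,v)$ entry of $\partial D=D^2$ reads $\partial\beta_1=c_1\delta_1+\alpha_1\omega_1$. Hence $\omega_1=\hat c_1\delta_1+O(n)$, and
$$T_0=(1+c_1^*\hat c_1)(1+y^*y)^{-1}+O(n+1).\tag{5}$$

Now $t_j=T_j^{e_j}$, where $e_j=(-1)^{\mu(u_j)}$ for $j\ge1$ and $e_0=(-1)^{\mu(\ell_0)}$. By (4) and (5), the two factors of each pair have the following exponents.

| Pair | Exponents | Degree |
|---|---|---|
| $y$ | $e_n,\ -e_0$ | $\mu(u_n)-\mu(\ell_0)$ |
| $\hat c_1$ | $e_1,\ e_0$ | $\mu(u_1)-\mu(\ell_0)-1$ |
| $\hat c_j$, $j\ge2$ | $e_j,\ -e_{j-1}$ | $\mu(u_j)-\mu(u_{j-1})$ |

So the product is admissible. All crossings have differential $O(n)$. A change of these generators with identity linear part therefore preserves (3) modulo $O(n+1)$. ∎

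### 5.3 The knots

Let $L$ be the split union of $P_n$ and $(N-1)(n+1)$ Hopf links. For $1\le s\le N$ and $1\le i\le n$, choose distinct large powers of two $d_i^s$, and put $d_0^s=-1-\sum_{i\ge1}d_i^s$. The numbers $\pm d_i^s$ are distinct, and none equals $0$ or $1$.

For each $s$, choose a potential that gives $P_n$ the degrees $|a_i|=d_i^s$ and gives the Hopf links the remaining degrees $d_i^{s'}$, $s'\ne s$. These $N$ potentials can be chosen separated and equal mod $2$. Lemma 1 gives knots $K_s$ satisfying (1) of the theorem, since mirroring preserves the smooth type, $tb$, and the condition $r=0$.

No crossing of $L$ has degree $0$, so $A(L)$ has exactly one augmentation. By Lemmas 1, 5 and 6, every augmentation of $K_s$ has the following minimal model. Its generators are $\kappa$ and one generator in each of the degrees $\pm d_i^{s'}$, $1\le s'\le N$. Modulo $O(n+1)$:

* $\partial\kappa=1+\Phi$, where $\Phi$ is a fixed admissible product, independent of $s$;
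* the pairs belonging to the list $d^s$ satisfy (3);
* all other generators are cycles.

Mirroring reverses all words [CEKSW, §2], and the reverse of an admissible product is admissible. By Lemma 5, the model of $\overline K_s$ has the same description, with the words in (3) reversed. Those words have length $n$, so the operations $m_k$ with $k<n$ agree for all $2N$ knots. This proves (2) and the first half of (4).

For (3), take the unique nonzero classes in degrees $d_1^s,\dots,d_n^s$, in this order. Every nonconstant word of $\Phi$ contains both members of some pair. So the operations $m_k$ with $k<n$ vanish on these classes, and their $n$-fold Massey product is defined. On arbitrary inputs those operations take values in degree $1$, whereas the Massey product has degree $-d_0^s\ne1$. It is therefore single-valued and equal to $m_n$.

By (3), this product is nonzero for $K_s$ and zero for the other $2N-1$ knots. The reversed sequence of degrees singles out $\overline K_s$ in the same way.

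For the second half of (4), split $\mathfrak m/\mathfrak m^{n+1}$ into two subcomplexes. The first is spanned by the words that contain $\kappa$ or both members of some pair. It is independent of $s$. The second is spanned by the remaining words. Its differential sends the $n+1$ letters $a_i^*$ in (3) to distinct words and kills all other words. So the order-$n$ Poincaré polynomial of $K_s$ is
$$P(z)-(1+z^{-1})\sum_{i=0}^nz^{-d_i^s},$$
with $P$ independent of $s$. These polynomials are pairwise different. ∎

## 6. Proof of Theorem D

**The knots.** We build a link $\Theta$ with components $M,V,N,X,V'$. Each has an upper strand, marked $+$, and a lower strand, marked $-$.

1. Start with stacked left cusps $M,V,N$. Add $a=M^-\times V^+$ and $b=V^-\times N^+$.
2. Add a left cusp $X$ immediately above $M^-$. Add $c=X^-\times M^-$, $y=X^-\times N^+$, $y^*=N^+\times X^-$ and $c^*=M^-\times X^-$. Close $X$.
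3. Add a left cusp $V'$ between $M^-$ and $N^+$. Add $a'=M^-\times V'^+$, $b'=V'^-\times N^+$, $q=M^-\times N^+$ and $q^*=N^+\times M^-$.
4. Add $b'^*=N^+\times V'^-$ and $a'^*=V'^+\times M^-$. Close $V'$.
5. Add $b^*=N^+\times V^-$ and $a^*=V^+\times M^-$. Close $M,V,N$.

After step 1 we have $D_{M^-N^+}=ab$, and step 2 does not change this entry. The rules give
$$\partial y=cab,\qquad\partial q=ab+a'b'.\tag{6}$$

Each starred crossing is the reverse arrow of its partner and has the opposite degree. The underlying graph consists of the edge $MN$ and three paths of length two from $M$ to $N$. By (6), the closed walks of length at most $4$ and degree $-1$ are exactly the rotations of
$$abq^*,\qquad a'b'q^*,\qquad caby^*,\qquad ca'b'y^*.\tag{7}$$

Let $L$ be the split union of $\Theta$ and two Hopf links. Choose rapidly increasing large even integers $|a|,|a'|,|q|,d,d'$. Choose a potential with $(|c|,|y|)=(d,d+|q|)$ that gives the Hopf links the degrees $d'$ and $d'+|q|$. Obtain a second potential by exchanging $d$ and $d'$. We can take both separated and equal mod $2$. Lemma 1 gives smoothly isotopic knots $K,K'$ with the same classical invariants.

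The crossings of $L$ have distinct degrees, none equal to $0$ or $1$. Cancelling the right cusps in (2) therefore gives a minimal model, valid for every augmentation, generated by $\kappa$ and the crossings. The generator $\kappa$ occurs in no differential. If a word $w$ occurs in $\partial g$ for a crossing $g$, then $wg^*$ is a closed walk of degree $-1$. We use the same letters for the dual classes in the cohomology $H$.

**The rings.** By Sabloff duality and degrees, the nonzero products of generators with value in degree $1$ are exactly $g\cup g^*=\kappa$. By (7), the only other possible products are
$$a\cup b=q,\qquad b\cup q^*=a^*,\qquad q^*\cup a=b^*,$$
and the same with $a',b'$ in place of $a,b$. The first holds by (6). The other two follow by associativity, since $q\cup q^*$ and $q^*\cup q$ are nonzero.

The classes $c$ and $y$ and their partners thus take part only in the duality products, just as the Hopf classes do. So the degree-preserving linear isomorphism between the cohomologies of $K$ and $K'$ is a ring isomorphism.

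**The Massey products.** In a minimal model, a defined triple product of $x_1,x_2,x_3$ is $m_3(x_1,x_2,x_3)$ modulo $x_1\cup H+H\cup x_3$. Suppose this value of $m_3$ is nonzero. If it is $\kappa$, then it equals $x_1\cup x_1^*$. Otherwise, by (7), the triple is one of
$$(c,a,b),\qquad(a,b,y^*),\qquad(b,y^*,c),\qquad(y^*,c,a),$$
or a primed version. The first two products are undefined, because $a\cup b\ne0$. The third has value $a^*=b\cup q^*$, and the fourth has value $b^*=q^*\cup a$. So every defined triple product is trivial, for both knots.

**The third-order homologies.** Let $W$ be the span of the generators, and let $\partial_2$ and $\partial_3$ be the quadratic and cubic parts of $\partial$. Consider the map
$$\tau:\ker(\partial_2|_W)\longrightarrow W^{\otimes3}/\partial_2(W^{\otimes2})$$
induced by $\partial_3$. In each degree, the rank of $\partial$ on $\mathfrak m/\mathfrak m^4$ is the rank of $\partial_2$ plus the rank of $\tau$. The third-order Poincaré polynomial is therefore
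$$P(z)-(1+z^{-1})\sum_k\operatorname{rank}(\tau_k)\,z^k,$$
where $P$ depends only on the ring.

Take $k=d+|q|$. For $K'$, the generator of degree $k$ is a Hopf crossing, which is a cycle. So $\tau_k=0$.

For $K$, the generator of degree $k$ is $y$, and $\tau(y)=[cab]$. Consider the functional that adds the coefficients of $cab$ and $ca'b'$. It vanishes on $\partial_2W\otimes W$, because $c\cup a=c\cup a'=0$. It vanishes on $W\otimes\partial_2W$, because $a\cup b=a'\cup b'$. Its value on $cab$ is $1$. So $\tau_k\ne0$, and the two polynomials differ. ∎
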